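\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Phy}{\operatorname{PhL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\vep}{\varepsilon}

\title[Limits of physical-like measures]{A short proof that limits of physical-like measures are Gibbs $F$-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan, Yang, Yang and Zheng proved that if $f$ has a dominated splitting $E\oplus F$ and $f_n\to f$ in the $C^1$ topology, then physical-like measures of $f_n$ can accumulate only on Gibbs $F$-states of $f$. We give a short, self-contained proof. A one-step Lipschitz estimate and Fubini's theorem show that the physical-like measures of all maps near $f$ satisfy a common linear inequality, and this inequality passes to the limit. About entropy we use only its definition.
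\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold without boundary, $\vol$ its normalized volume, and $\cP(M)$ the space of Borel probabilities on $M$ with the weak-* topology. Following Catsigeras and Enrich~\cite{CE}, an invariant probability $\nu$ of a diffeomorphism $g$ is called \emph{physical-like} if, for every neighborhood $O\subset\cP(M)$ of $\nu$,
$$
\vol\Big\{x\in M:\ \frac1m\sum_{i=0}^{m-1}\delta_{g^i(x)}\in O\ \text{ for infinitely many } m\Big\}>0 .
$$
These measures form a nonempty set $\Phy(g)$, which contains every physical measure.

Throughout, $f$ is a $C^1$ diffeomorphism of $M$. A \emph{dominated splitting} for $f$ is a splitting $TM=E\oplus F$ into continuous $Df$-invariant subbundles such that
\begin{equation}\label{e.dom}
\|Df|_{E(x)}\|\,\|(Df|_{F(x)})^{-1}\|<1\quad\text{for all }x.
\end{equation}
We put $\psi(x)=\log|\det(Df|_{F(x)})|$.

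\begin{definition}
An $f$-invariant probability $\mu$ is a \emph{Gibbs $F$-state} if its metric entropy satisfies $h_\mu(f)\ge\int\psi\,d\mu$.
\end{definition}

Lower bounds of this kind go back to Pesin's entropy formula. Ma\~n\'e's proof of that formula~\cite{Ma} was adapted to $C^1$ maps with a dominated splitting by Sun and Tian~\cite{ST}. Building on it, Catsigeras, Cerminara and Enrich~\cite{CCE} showed that every measure in $\Phy(f)$ is a Gibbs $F$-state. Semi-local versions are due to Yang and Cao~\cite{YC} and to Crovisier, Yang and Zhang~\cite[Appendix~A]{CYZ}. Recently Bai, Lin and Tian~\cite{BLT} constructed measures satisfying the same inequality under averaged domination and asymptotic hyperbolicity assumptions.

Those results concern a single map. Since entropy need not be upper semi-continuous, the inequality does not automatically survive a limit $f_n\to f$. That it does for physical-like measures is the main theorem of Gan, Yang, Yang and Zheng.

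\begin{main}[\cite{GYYZ}]\label{m.main}
Let $f$ be a $C^1$ diffeomorphism with a dominated splitting $E\oplus F$. Let $f_n$ be diffeomorphisms with $f_n\to f$ in the $C^1$ topology, and let $\mu_n\in\Phy(f_n)$. Then every weak-* accumulation point $\mu$ of $(\mu_n)$ is a Gibbs $F$-state of $f$.
\end{main}

The purpose of this paper is to give a simpler proof. We do not use the theorem of~\cite{CCE}, which we recover as the case $f_n=f$. The idea is to integrate all the measures $\mu_n$ against one function, essentially
$$
u(x)=\psi(x)+\frac1N\log\mu\big(B^f_N(x,r)\big),
$$
where $B^f_N(x,r)$ is a Bowen ball of the limit map. We show that $\int u\,d\mu_n\le2\vep$ for large $n$. As $u$ does not depend on $n$, the same bound holds for $\int u\,d\mu$, and this gives the entropy inequality up to $2\vep$.

The table compares this argument with that of~\cite{GYYZ}, the only earlier proof of Theorem~\ref{m.main} that we know.

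\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{5.6cm}|p{3.9cm}|}
\hline
Step & In \cite{GYYZ} & Here\\\hline
Volume & Splittings of the perturbed maps; disks tangent to cones, with volume and Jacobian bounds & One Lipschitz inequality for projections to $F$ (Lemma~\ref{l.volume})\\\hline
Entropy & Weighted measures on separated sets; subadditivity and concavity of entropy & Fubini's theorem (Lemma~\ref{l.test})\\\hline
Limit & A partition with null boundary for every $\mu_n$; convergence of the entropies of its joins under $f_n$; extension to measures near $\mu_n$ & Lower semi-continuity of $u$ (Section~\ref{s.end})\\\hline
\end{tabular}
\end{center}

Several ideas are borrowed. Estimating the volume of a Bowen ball on slices parallel to $F$ is Ma\~n\'e's method, as used in~\cite{ST,CCE}, and the observation that one scale serves all maps near $f$ comes from~\cite{GYYZ}. So Lemma~\ref{l.volume} is known in substance; we shorten its proof by measuring projections of sets in place of submanifolds. The second term of $u$ is, up to sign, the quantity that defines the local entropy of Brin and Katok~\cite{BK}. Treating minus the logarithm of the measure of a ball as a code length, and deriving almost sure bounds from a Kraft-type inequality, are standard in data compression~\cite{Ki,KZ}, and they suggested Lemma~\ref{l.test}. The average over $N$ shifts at the end of that lemma also occurs in Misiurewicz's proof of the variational principle~\cite{Mi}. No result of these papers is needed in the proof.

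\begin{remark}
The application to singular hyperbolic attractors in~\cite{GYYZ} uses a version of Theorem~\ref{m.main} in which the splitting exists only over an attracting set. Our argument gives that version too; see Section~\ref{s.attractors}.
\end{remark}

\section{A property of physical-like measures}

We write $S^g_mu=\sum_{i=0}^{m-1}u\circ g^i$. Recall that if $u:M\to\mathbb R$ is bounded and lower semi-continuous, then $\nu\mapsto\int u\,d\nu$ is lower semi-continuous on $\cP(M)$.

\begin{lemma}\label{l.phl}
Let $g$ be a diffeomorphism and let $u$ be bounded and lower semi-continuous. If $\limsup_m\frac1mS^g_mu\le c$ holds $\vol$-almost everywhere, then $\int u\,d\nu\le c$ for every $\nu\in\Phy(g)$.
\end{lemma}

\begin{proof}
If $\int u\,d\nu>c'>c$, then $O=\{\nu':\int u\,d\nu'>c'\}$ is a neighborhood of $\nu$. So on a set of positive volume $\frac1mS^g_mu>c'$ for infinitely many $m$, contrary to the hypothesis.
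\end{proof}

\section{Proof of the main theorem}

We use open Bowen balls,
$$
B^g_m(x,\delta)=\{y\in M:\ d(g^i(x),g^i(y))<\delta\ \text{ for }0\le i<m\}.
$$
In Section~\ref{s.volume} we bound their volume for all $g$ near $f$; this is the only place where domination is used. In Section~\ref{s.test} we define the function $u$ and check the hypothesis of Lemma~\ref{l.phl}. In Section~\ref{s.end} we take the limit.

\subsection{Bowen balls of maps near $f$}\label{s.volume}

\begin{lemma}\label{l.volume}
For every $\vep>0$ there are $\delta,C>0$ and a $C^1$ neighborhood $\cU$ of $f$ such that
$$
\vol\big(B^g_m(x,\delta)\big)\le C\,e^{\vep m-S^g_m\psi(x)}
\quad\text{for all } g\in\cU,\ x\in M,\ m\ge1 .
$$
\end{lemma}

\begin{proof}
Let $k=\dim F$. Decompose tangent vectors as $w=w^E+w^F$, always along the splitting of $f$. The norm $|w|_*=\max\{|w^E|,|w^F|\}$ is uniformly equivalent to the Riemannian norm. For $g$ near $f$, let
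$$
A_x:E(x)\to E(g(x)),\qquad L_x:F(x)\to F(g(x))
$$
be the diagonal blocks of $Dg(x)$, and let $G_x=\exp_{g(x)}^{-1}\circ\, g\circ\exp_x$. By~\eqref{e.dom} and compactness there are $K>0$ and $\lambda\in(0,1)$ such that, for all $g$ near $f$ and all $x$,
\begin{equation}\label{e.blocks}
\|L_x^{-1}\|\le K,\qquad \|A_x\|\,\|L_x^{-1}\|\le\lambda .
\end{equation}
Fix $\eta>0$ with $\lambda+\eta\le1-\eta$ and $(1-\eta)^{-k}\le e^{\vep/2}$. Choose $\cU$, and $\delta$ below the injectivity radius, so that for all $g\in\cU$ and $x\in M$ the bounds~\eqref{e.blocks} hold, $G_x$ maps the ball $D_x=\{v\in T_xM:|v|<\delta\}$ into the unit ball, and
\begin{equation}\label{e.close}
|\det L_x|\ge e^{\psi(x)-\vep/2},\qquad
\big|DG_x(v)w-A_xw^E-L_xw^F\big|_*\le\frac\eta K\,|w|_*
\end{equation}
for $v\in D_x$ and $w\in T_xM$. This is possible by continuity in $(g,x,v)$ and compactness of $M$: for $g=f$ we have $|\det L_x|=e^{\psi(x)}$ and $DG_x(0)w=A_xw^E+L_xw^F$.

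Call a set $W\subset T_xM$ \emph{flat} if $|w^E|\le|w^F|$ whenever $w$ is a difference of two points of $W$. Let $\ell(W)$ be the $k$-dimensional Lebesgue outer measure of the projection $W^F=\{v^F:v\in W\}\subset F(x)$. We claim that
\begin{equation}\label{e.step}
W\subset D_x\text{ flat}\quad\Longrightarrow\quad
G_x(W)\text{ is flat and }\ \ell(W)\le e^{\vep-\psi(x)}\,\ell(G_x(W)).
\end{equation}

Take $v_1,v_2\in W$ and put $w=v_1-v_2$, $\hat w=G_x(v_1)-G_x(v_2)$ and $b=|L_xw^F|$. Flatness gives $|w|_*=|w^F|\le\|L_x^{-1}\|\,b$. Hence $|A_xw^E|\le\lambda b$ by~\eqref{e.blocks}, and $|\hat w-A_xw^E-L_xw^F|_*\le\eta b$ by~\eqref{e.close} and the mean value inequality. Therefore
$$
|\hat w^E|\le(\lambda+\eta)\,b\le(1-\eta)\,b\le|\hat w^F| .
$$
So $G_x(W)$ is flat. The last inequality also says that $G_x(v)^F\mapsto L_xv^F$ is a well-defined $(1-\eta)^{-1}$-Lipschitz map from $G_x(W)^F$ onto $L_x(W^F)$. Such a map between subsets of $k$-dimensional Euclidean spaces multiplies Lebesgue outer measure by at most $(1-\eta)^{-k}$. Thus $|\det L_x|\,\ell(W)\le e^{\vep/2}\,\ell(G_x(W))$, and~\eqref{e.step} follows.

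Now cut $\exp_x^{-1}(B^g_m(x,\delta))\subset D_x$ by the affine spaces $z+F(x)$, $z\in E(x)$. Each slice $W$ is flat, and its $k$-dimensional measure is $\ell(W)$. Its $i$-th image under $G_x,G_{g(x)},\dots$ lies in $D_{g^i(x)}$ for $i<m$, and in the unit ball for $i=m$. Applying~\eqref{e.step} $m$ times gives $\ell(W)\le C_0\,e^{\vep m-S^g_m\psi(x)}$ with a uniform constant $C_0$. The slice is empty unless $|z|$ is below a uniform bound, and the Jacobian of $\exp_x$ on $D_x$ is uniformly bounded. Integrating over $z$ proves the lemma.
\end{proof}

\subsection{A test function}\label{s.test}

Fix $\vep>0$, take $\delta,C,\cU$ from Lemma~\ref{l.volume}, and put $r=\delta/4$. Given an integer $N\ge1$ and a probability $\rho\in\cP(M)$ of full support, define
\begin{equation}\label{e.u}
q(x)=\rho\big(B^f_N(x,r)\big),\qquad u=\psi+\frac1N\log q .
\end{equation}
Since the balls are open, $q$ is positive and, by Fatou's lemma, lower semi-continuous. So $q$ has a positive minimum, and $u$ is bounded and lower semi-continuous.

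\begin{lemma}\label{l.test}
Suppose that $g\in\cU$ and that $d(g^i(x),f^i(x))<r$ for all $x\in M$ and $0\le i<N$. Then $\limsup_m\frac1mS^g_mu\le2\vep$ holds $\vol$-almost everywhere.
\end{lemma}

\begin{proof}
For $p\ge1$ and $y=(y_0,\dots,y_{p-1})\in M^p$, let
$$
Z_y=\big\{x\in M:\ y_j\in B^f_N(g^{jN}(x),r)\ \text{ for }0\le j<p\big\}.
$$
Each $x\in Z_y$ satisfies $d(g^{jN+i}(x),f^i(y_j))<2r$ for $0\le j<p$ and $0\le i<N$. Hence $Z_y\subset B^g_{pN}(x,\delta)$ for \emph{every} $x\in Z_y$. If $Z_y$ is nonempty, Lemma~\ref{l.volume} therefore gives
$$
\int_{Z_y}e^{S^g_{pN}\psi}\,d\vol\ \le\ \sup_{x\in Z_y}e^{S^g_{pN}\psi(x)}\vol(Z_y)\ \le\ Ce^{\vep pN}.
$$
Integrate over $y$ with respect to the product measure $\rho^p$. The condition $x\in Z_y$ is open in $(x,y)$, and for fixed $x$ it has $\rho^p$-probability $\prod_{j<p}q(g^{jN}(x))$. By Fubini's theorem,
$$
\int e^{T_p}\,d\vol\le Ce^{\vep pN},
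\qquad\text{where}\quad
T_p=S^g_{pN}\psi+\sum_{j=0}^{p-1}\log q\circ g^{jN}.
$$
So $\sum_pe^{T_p-2\vep pN}$ is integrable, and almost every $x$ satisfies $T_p(x)\le2\vep pN$ for all large $p$. Since $g^{-1}$ preserves null sets, for almost every $x$ this holds at all of the points $x,g(x),\dots,g^{N-1}(x)$. Averaging over them gives, for large $p$,
$$
S^g_{pN}u(x)\le\frac1N\sum_{s=0}^{N-1}T_p(g^s(x))+2N\|\psi\|_\infty\le2\vep pN+2N\|\psi\|_\infty .
$$
As $u$ is bounded, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{m.main}}\label{s.end}

Passing to a subsequence, assume that $\mu_n\to\mu$. Then $\mu$ is $f$-invariant, because $f_n\to f$ uniformly. Fix $\vep>0$, let $r$ be as above, and let $\cA$ be any finite Borel partition of $M$ into sets of diameter less than $r$.

Given $N$, define $q$ and $u$ by~\eqref{e.u} with $\rho=\frac12(\mu+\vol)$. For large $n$, Lemma~\ref{l.test} applies to $g=f_n$, so $\int u\,d\mu_n\le2\vep$ by Lemma~\ref{l.phl}. By lower semi-continuity, $\int u\,d\mu\le2\vep$.

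The atom $\cA^N(x)$ of $\cA^N=\bigvee_{i=0}^{N-1}f^{-i}\cA$ that contains $x$ lies in $B^f_N(x,r)$. Hence $q(x)\ge\frac12\mu(\cA^N(x))$, and
$$
\int\psi\,d\mu\ \le\ 2\vep-\frac1N\int\log q\,d\mu\ \le\ 2\vep+\frac{H_\mu(\cA^N)+\log2}{N}.
$$
Letting $N\to\infty$ gives $\int\psi\,d\mu\le2\vep+h_\mu(f,\cA)\le2\vep+h_\mu(f)$. Since $\vep$ is arbitrary, $\mu$ is a Gibbs $F$-state. \qed

\section{Attracting sets}\label{s.attractors}

The proof of Lemma~\ref{l.volume} uses the splitting only along the orbit of the center of the ball, so it can be localized.

\begin{theorem}
Let $f$ be a $C^1$ diffeomorphism and $U$ an open set with $f(\overline U)\subset U$. Suppose that $f$ has a dominated splitting $E\oplus F$ over $\Lambda=\bigcap_{j\ge0}f^j(U)$. Let $f_n\to f$ in the $C^1$ topology, let $\mu_n\in\Phy(f_n)$ be supported in $U$, and suppose that $\mu_n\to\mu$. Then $\mu(\Lambda)=1$ and $h_\mu(f)\ge\int\psi\,d\mu$.
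\end{theorem}

\begin{proof}
The measure $\mu$ is $f$-invariant and $\mu(\overline U)=1$, so $\mu(\Lambda)=1$. Extend $E\oplus F$ to a continuous splitting near $\Lambda$, not necessarily invariant, and extend $\psi$ continuously to $M$.

Fix $\vep>0$. Using compactness of $\Lambda$ in place of $M$, we obtain~\eqref{e.blocks} and~\eqref{e.close} for $g\in\cU$ and $x$ in a small neighborhood $V$ of $\Lambda$. We may take $V=f^j(U)$ with $j$ large, and shrink $\cU$ so that $g(\overline V)\subset V$ for $g\in\cU$. Then Lemma~\ref{l.volume} holds for $x\in V$. In the proof of Lemma~\ref{l.test}, replace $Z_y$ by $Z_y\cap V$ and integrate over $V$. Its conclusion follows for almost every point of $V$, and hence for almost every point whose forward $g$-orbit meets $V$.

For large $n$ we have $\mu_n(V)>0$. So in the proof of Lemma~\ref{l.phl} we may intersect $O$ with the open set $\{\nu':\nu'(V)>0\}$, after which only orbits meeting $V$ are involved. Thus $\int u\,d\mu_n\le2\vep$ for large $n$, and the rest of Section~\ref{s.end} is unchanged.
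\end{proof}

One cannot replace $\Lambda$ by an arbitrary compact invariant set. In the figure-eight example recalled in~\cite[Section~1]{CCE}, the Dirac measure at a hyperbolic saddle is physical, although it has zero entropy and a positive unstable exponent.

\end{document}
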